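\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Emb}{\mathop{\mathrm{Emb}}}
\newcommand{\Sh}{\mathop{\mathrm{Sh}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A characterization of bihomogeneous solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clark and Fokkink proved that the structure group of a bihomogeneous solenoid is virtually abelian. We give a condition that is necessary and sufficient in every dimension: a solenoid is bihomogeneous if and only if one of its factor spaces has a self-homeomorphism that inverts the monodromy. We extend this to all continua that are locally the product of a Euclidean space and a Cantor set, by removing the smoothness hypothesis from the Clark--Hurder theorem on homogeneous matchbox manifolds. As an application we find two homotopy equivalent solenoids of which only one is bihomogeneous.

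\medskip
\noindent\textbf{AMS Classification}\quad 54F15; 55R10, 57N37

\noindent\textbf{Keywords}\quad Homogeneous continuum, solenoid, matchbox manifold, profinite group, isotopy
\end{abstract}

A \emph{continuum} is a compact connected metric space. It is \emph{homogeneous} if its self-homeomorphisms act transitively, and \emph{bihomogeneous} if any two points are switched by some self-homeomorphism. K.~Kuperberg \cite{KK1} constructed the first continuum that has the former property and lacks the latter. Further examples appear in \cite{Minc,Kaw,GK,KK2}.

A \emph{solenoid} $M_\infty$ is the inverse limit of a tower of finite regular covers $M_i$ of a closed manifold $M_0$. It is a principal bundle with a profinite structure group, and it is homogeneous \cite{McC}. Clark and Fokkink \cite{CF} showed that it can be bihomogeneous only if the structure group has an open abelian subgroup, and that in dimension two the converse holds. For a converse in general they pointed to an additional requirement: a homeomorphism of some $M_i$ that inverts $\pi_1(M_i)$ modulo $\bigcap_j\pi_1(M_j)$. Their method does not show that such a homeomorphism has to exist, because it replaces a homeomorphism of $M_\infty$ by a map between factor spaces that is merely continuous.

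We shall prove that a solenoid is bihomogeneous if and only if such a homeomorphism exists (Theorem~\ref{main}). The factor spaces may be arbitrary closed topological manifolds. If there is no such homeomorphism, then the points of a fiber that can be switched with the base-point form a meager set of measure zero. The criterion cannot be replaced by any condition on the homotopy type of the tower (Theorem~\ref{homotopy}).

The main step is to show that every homeomorphism of solenoids is isotopic to the lift of a \emph{homeomorphism} between finite covers (Corollary~\ref{descend}). Approximation by induced continuous maps is due to Rogers and Tollefson, who also studied when the induced map can be chosen to be a homeomorphism \cite{RT1,RT2}. Rand and Sadun \cite{RS} have a similar approximation by continuous maps for tiling spaces. In more recent work \cite{CHL,HL}, homeomorphisms between factor spaces are obtained by assuming that these spaces are aspherical and satisfy a form of the Borel conjecture. We need no such assumption, since we use the deformation theorem of Edwards and Kirby \cite{EK}.

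The same method applies to a \emph{matchbox manifold}, that is, a continuum that is locally the product of $\R^n$ and a totally disconnected compactum. A homogeneous matchbox manifold is known to be a manifold or a solenoid if $n=1$ \cite{AHO}, if it is an inverse limit of coverings \cite{FO}, or if it is smooth. The last result is due to Clark and Hurder \cite{CH}, and it confirms, for smooth spaces, a strong form of a conjecture in \cite{FO}. We prove it without smoothness (Theorem~\ref{homogeneous}), and so we determine all bihomogeneous matchbox manifolds (Corollary~\ref{all}).

\section{Path-components and monodromy of solenoids}

Closed manifolds are topological, connected and of dimension $n\geq1$. Let $M_\infty=\varprojlim M_i$, where the bonding maps are coverings of degree greater than one and each $M_i\to M_0$ is regular. The $M_i$ are the \emph{factor spaces}. Let $q_i\colon M_\infty\to M_i$ be the projection, fix a base-point $m\in M_\infty$ and put $m_i=q_i(m)$.

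We recall some standard facts from \cite{McC,CF}. The \emph{structure group}
\[\Gamma_0=\varprojlim \pi_1(M_0)/\pi_1(M_i)\]
is an infinite profinite group, acting freely on $M_\infty$ from the left. We regard its elements as homeomorphisms of $M_\infty$. Each $q_i$ is a principal bundle for an open normal subgroup $\Gamma_i$, and the $\Gamma_i$ form a neighborhood base at the unit element $e$. Thus $q_i^{-1}(V)$ is equivariantly homeomorphic to $V\times\Gamma_i$ for every open ball $V\subset M_i$.

The \emph{monodromy} is the homomorphism $\chi\colon\pi_1(M_0,m_0)\to\Gamma_0$ such that the lift of a loop $\alpha$ that starts at $m$ ends at $\chi(\alpha)m$. We have $\pi_1(M_i)=\chi^{-1}(\Gamma_i)$. The group $\gamma_i=\chi(\pi_1(M_i))$ is finitely generated and dense in $\Gamma_i$. Let $P(g)$ be the path-component of $gm$. All path-components are of this form, and
\[P(g)=P(g')\quad\text{if and only if}\quad g\gamma_0=g'\gamma_0 .\]

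Let $V\subset M_i$ be an open ball, $k$ a compactly supported homeomorphism of $V$, and $S\subset\Gamma_i$ a clopen set. The homeomorphism of $M_\infty$ that equals $k\times\id$ on $V\times S$ and is the identity elsewhere will be called a \emph{push}. It leaves every path-component invariant.

\begin{lemma}\label{push}
Suppose that $c$ is a path from $y$ to $y'$ in $M_\infty$.
\begin{itemize}
\item[(a)] For every $i$, some composition of pushes commutes with $\Gamma_i$ and maps $y$ to $y'$.
\item[(b)] If $c$ misses $x$, then some composition of pushes fixes $x$ and maps $y$ to $y'$.
\end{itemize}
\end{lemma}

\begin{proof}
Cut $c$ into finitely many pieces, each contained in a set $V\times S$. A piece lies in a single slice $V\times\{g\}$, so a push moves its initial point to its end-point. For (a) take $S=\Gamma_i$. For (b) take sets $V\times S$ that miss $x$.
\end{proof}

\begin{definition}
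A \emph{reversal} of $M_i$ is a homeomorphism $f\colon (M_i,m_i)\to(M_i,m_i)$ such that
\[\chi(f_*\alpha)=\chi(\alpha)^{-1}\qquad\text{for all }\alpha\in\pi_1(M_i,m_i).\]
We call $M_i$ \emph{reversible} if it has a reversal.
\end{definition}

\begin{lemma}\label{sufficient}
Suppose that $M_i$ is reversible. Then $\Gamma_i$ is abelian, $M_j$ is reversible for all $j\geq i$, and $M_\infty$ is bihomogeneous.
\end{lemma}

\begin{proof}
Let $f$ be a reversal. Since $\alpha\mapsto\chi(\alpha)^{-1}$ is a homomorphism, $\gamma_i$ and its closure $\Gamma_i$ are abelian. For $j\geq i$ the automorphism $f_*$ maps $\pi_1(M_j)=\chi^{-1}(\Gamma_j)$ onto itself, so $f$ lifts to a reversal of $M_j$. These lifts define a homeomorphism $F$ of $M_\infty$ that fixes $m$. Path lifting gives $F(gm)=g^{-1}m$ for $g\in\gamma_i$, and by continuity for $g\in\Gamma_i$. Hence $gF$ switches $m$ and $gm$ for every $g\in\Gamma_i$.

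It remains to move an arbitrary pair $x\neq y$ to such a pair. By homogeneity we may assume that $x=m$. The path-component $L$ of $y$, with its manifold topology, is an infinite-sheeted cover of $M_i$. Either $L\setminus\{m\}$ is connected, or $L$ is a line that covers a circle. In both cases every component of $L\setminus\{m\}$ meets the fiber $\Gamma_im$. Now apply Lemma~\ref{push}(b).
\end{proof}

\begin{lemma}\label{conjugation}
Suppose that a homeomorphism $H$ of $M_\infty$ satisfies $HgH^{-1}=g^{-1}$ for all $g\in\Gamma_i$. Then $M_i$ is reversible.
\end{lemma}

\begin{proof}
Inversion is an automorphism of $\Gamma_i$, so $\Gamma_i$ is abelian. There is a path from $H(m)$ to $\Gamma_im$. Compose $H$ with a homeomorphism from Lemma~\ref{push}(a) and an element of $\Gamma_i$ to arrange that $H(m)=m$. Both commute with $\Gamma_i$, so the hypothesis is preserved. Since $H$ normalizes $\Gamma_i$, it covers a homeomorphism $f$ of $(M_i,m_i)$. It maps the lift of a loop $\alpha$ to the lift of $f\circ\alpha$, which therefore ends at $H(\chi(\alpha)m)=\chi(\alpha)^{-1}m$.
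\end{proof}

\section{The flattening of homeomorphisms}

A \emph{box} is a space $\R^n\times T$, where $T$ is a totally disconnected compact metric space.

\begin{definition}
An open embedding between open subsets of boxes is \emph{flat} at a point if it agrees with a product map $(x,t)\mapsto(f(x),\tau(t))$ near that point. A \emph{flat atlas} on a metric space is an open cover by charts, each a homeomorphism onto an open subset of a box, whose transition maps are flat everywhere.
\end{definition}

Such maps are also known as transversely locally constant. Compositions and inverses of flat maps are flat, so flatness makes sense for open embeddings between spaces with flat atlases. The points at which a map is flat form an open set. The sets $V\times\Gamma_i$ form a flat atlas on a solenoid, for which pushes and elements of $\Gamma_0$ are flat.

For an open set $U\subset\R^n$, let $\Emb(U)$ be the space of embeddings $U\to\R^n$ with the compact-open topology, and let $\iota$ be the inclusion. The following special case of \cite[Theorem 5.1]{EK} holds in all dimensions.

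\begin{theorem}[Edwards--Kirby]\label{EK}
Let $C\subset U$ be compact and let $V$ be a neighborhood of a closed set $D\subset\R^n$. There exist a neighborhood $\mathcal N$ of $\iota$ in $\Emb(U)$, a compact set $L\subset U$ and a continuous map $\Phi\colon\mathcal N\times[0,1]\to\Emb(U)$ such that, for all $k\in\mathcal N$ and all $s$:
\begin{itemize}
\item[(a)] $\Phi(k,0)=k$, and $\Phi(k,1)$ is the identity on $C$;
\item[(b)] $\Phi(k,s)=k$ on $U\setminus L$, and $\Phi(\iota,s)=\iota$;
\item[(c)] if $k$ is the identity on $U\cap V$, then $\Phi(k,s)$ is the identity on $U\cap D$.
\end{itemize}
\end{theorem}

By an \emph{$\varepsilon$-isotopy} of a metric space we mean a compactly supported isotopy $g_s$, $0\leq s\leq1$, with $g_0=\id$, that moves points by less than $\varepsilon$. In the next lemma the box may carry any compatible metric.

\begin{lemma}\label{local}
Suppose that an open embedding $h\colon\R^n\times T\to\R^n\times T'$ is flat at all points of a closed set $A$. For every compact $B\subset\R^n$ and every $\varepsilon>0$ there is an $\varepsilon$-isotopy $g_s$ such that $h\circ g_1$ is flat at all points of $A\cup(B\times T)$.
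\end{lemma}

\begin{proof}
Since $T'$ is totally disconnected, $h(x,t)=(h_t(x),\tau(t))$. By invariance of domain each $h_t$ is an open embedding. Choose a compact neighborhood $C$ of $B$ and a bounded open ball $U\supset C$. We fix $t_0\in T$ and construct the isotopy on $\R^n\times S$, for a clopen neighborhood $S$ of $t_0$ which we shrink finitely many times.

The set $A_0=\{x\in\overline U:(x,t_0)\in A\}$ is compact. By flatness it has an open neighborhood $V$ such that $h_t=h_{t_0}$ on $V$ for all $t\in S$, provided that $S$ is small. Let $D\subset V$ be a compact neighborhood of $A_0$; these sets may be empty. Since $A$ is closed, we may assume that
\begin{equation}\label{AinD}
A\cap(\overline U\times S)\subset(\operatorname{int}D)\times S .
\end{equation}
Take $\mathcal N$, $L$ and $\Phi$ from Theorem~\ref{EK}. For small $S$ and $t\in S$, the embedding $k_t=h_{t_0}^{-1}\circ h_t$ is defined on $\overline U$, and its restriction to $U$ belongs to $\mathcal N$. It is the identity on $U\cap V$.

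The embeddings $\Phi(k_t,s)$ and $k_t$ of $U$ have the same image. To see this, take a closed ball $B'\subset U$ with $L$ in its interior. The embeddings agree outside $\operatorname{int}B'$, and both map $\operatorname{int}B'$ onto the bounded component of $\R^n\setminus k_t(\partial B')$. Hence
\[g_{t,s}=k_t^{-1}\circ\Phi(k_t,s)\]
is a homeomorphism of $U$ that is the identity outside $L$. Extend it by the identity and put $g_s(x,t)=(g_{t,s}(x),t)$. The map $(x,t)\mapsto(k_t(x),t)$ is an embedding of the compact space $\overline U\times S$, so $g_s(x,t)$ is jointly continuous. Thus $g_s$ is a compactly supported isotopy with $g_0=\id$. Since $g_{t_0,s}=\id$ for all $s$, it is an $\varepsilon$-isotopy if $S$ is small.

By (a) we have $h\circ g_1=h_{t_0}\times\tau$ on $C\times S$. By (c) and \eqref{AinD}, $g_1$ is the identity on a neighborhood of $A\cap(\R^n\times S)$. So $h\circ g_1$ is flat at the required points of $\R^n\times S$.

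Finally, cover $T$ by finitely many such sets $S$ and refine this cover to a clopen partition. The isotopies preserve the coordinate $t$, so we can restrict them to the members of the partition and take their union.
\end{proof}

\begin{theorem}\label{flatten}
Suppose that $h\colon X\to Y$ is an open embedding between spaces with flat atlases, and that $K\subset X$ is compact. For every $\varepsilon>0$ there is an $\varepsilon$-isotopy $g_s$ of $X$ such that $h\circ g_1$ is flat at all points of $K$.
\end{theorem}

\begin{proof}
Cover $K$ by compact sets $K_a=B_a\times T_a$, $1\leq a\leq r$, contained in flat charts $U_a\cong\R^n\times T_a$. Take the $U_a$ so small that $\overline U_a$ is compact and $h(\overline U_a)$ lies in a chart of $Y$. The last condition persists if we precompose $h$ with a homeomorphism that is close to the identity. Suppose that, after $a-1$ sufficiently small isotopies, the map is flat at the points of $K_1\cup\dots\cup K_{a-1}$. Apply Lemma~\ref{local} in $U_a$, with $A=U_a\cap(K_1\cup\dots\cup K_{a-1})$ and $B=B_a$, and extend the isotopy by the identity. Nothing changes near $X\setminus U_a$, so the new map is flat at the points of $K_1\cup\dots\cup K_a$. The composition of these $r$ isotopies is as small as we please.
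\end{proof}

\begin{corollary}\label{descend}
Every homeomorphism of solenoids $M_\infty\to N_\infty$ is isotopic, by an arbitrarily small isotopy, to a flat homeomorphism. For large $i$, a flat homeomorphism $F$ conjugates $\Gamma_i$ onto an open subgroup $\Lambda$ of the structure group of $N_\infty$. In particular, $F$ is the lift of a homeomorphism from $M_i$ to the finite cover $N_\infty/\Lambda$ of $N_0$.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{flatten} with $K=M_\infty$. Let $q\colon N_\infty\to N_0$ be the projection and $\Lambda_0$ the structure group. If $F$ is flat, then $M_\infty$ is covered by finitely many sets $V\times\Gamma_jg$, with $V\subset M_0$, on which $q\circ F$ depends on the first coordinate only. For large $i$ these sets are $\Gamma_i$-invariant, so $FgF^{-1}$ covers the identity of $N_0$ for $g\in\Gamma_i$. Hence $FgF^{-1}(y)=c(y)y$ for a continuous map $c\colon N_\infty\to\Lambda_0$, which is constant because $N_\infty$ is connected. So $g\mapsto FgF^{-1}$ is a continuous monomorphism $\Gamma_i\to\Lambda_0$. By the same argument and continuity, $F^{-1}$ conjugates an open subgroup of $\Lambda_0$ into $\Gamma_i$. Therefore $F\Gamma_iF^{-1}$ is open.
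\end{proof}

\section{A geometric condition for bihomogeneity}

\begin{definition}
The \emph{switching set} $Z\subset\Gamma_0$ consists of all $z$ such that some homeomorphism of $M_\infty$ switches $m$ and $zm$.
\end{definition}

The idea of covering $Z$ by countably many closed sets is taken from \cite{CF}. The difference is that our homomorphisms are conjugations by homeomorphisms. Let $\Theta$ be the set of all homomorphisms $\theta\colon\Gamma_i\to\Gamma_0$, for varying $i$, that have the form $\theta(g)=FgF^{-1}$ for a homeomorphism $F$ that fixes $m$. For such a $\theta$ and for $a,b\in\gamma_0$, define the closed set
\[E(\theta,a,b)=\{z\in\Gamma_0: za\in\Gamma_i\text{ and }\theta(za)=z^{-1}b\}.\]

\begin{lemma}\label{cover}
The sets $E(\theta,a,b)$ form a countable family that covers $Z$.
\end{lemma}

\begin{proof}
If $\theta$ is conjugation by $F$, then $F(gm)=\theta(g)m$ for $g\in\Gamma_i$. So $\theta$ is continuous, and $\theta(\gamma_i)\subset\gamma_0$ because $F$ preserves $P(e)$. Now $\theta$ is determined by the images of finitely many generators of $\gamma_i$, and $\gamma_0$ is countable. Hence the family is countable.

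Let $h$ switch $m$ and $zm$. By Corollary~\ref{descend} it is isotopic to a flat homeomorphism $h'$, which switches $P(e)$ and $P(z)$. Then $z^{-1}h'$ preserves $P(e)$ and maps $P(z)$ to $P(z^{-1})$. Composing it with pushes, we get a flat homeomorphism $F$ with $F(m)=m$ and $F(P(z))=P(z^{-1})$. By Corollary~\ref{descend}, conjugation by $F$ defines an element $\theta\colon\Gamma_i\to\Gamma_0$ of $\Theta$. Since $\gamma_0$ is dense, there is an $a\in\gamma_0$ with $za\in\Gamma_i$. We have
\[P(\theta(za))=F(P(za))=F(P(z))=P(z^{-1}),\]
so $\theta(za)=z^{-1}b$ for some $b\in\gamma_0$.
\end{proof}

The next argument is classical for finite groups. Related results on the Haar measure of profinite groups can be found in \cite{LP}.

\begin{lemma}\label{threequarters}
Let $\psi\colon\Gamma_j\to\Gamma_0$ be a continuous homomorphism and let $I=\{g\in\Gamma_j:\psi(g)=g^{-1}\}$. If the normalized Haar measure of $I$ in $\Gamma_j$ exceeds $3/4$, then $I=\Gamma_j$.
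\end{lemma}

\begin{proof}
A closed subgroup of measure greater than $1/2$ is the whole group. For $x\in I$, the set $I\cap x^{-1}I$ has measure greater than $1/2$. Its elements $y$ satisfy $(xy)^{-1}=\psi(xy)=x^{-1}y^{-1}$, so they commute with $x$. Hence $x$ is central. The center thus contains $I$, so $\Gamma_j$ is abelian. Then $I$ is a closed subgroup, and $I=\Gamma_j$.
\end{proof}

\begin{theorem}\label{main}
For a solenoid $M_\infty$ of any dimension, the following are equivalent.
\begin{itemize}
\item[(1)] $M_\infty$ is bihomogeneous.
\item[(2)] The switching set is of second category in $\Gamma_0$, or has positive outer Haar measure.
\item[(3)] Some factor space $M_i$ is reversible.
\item[(4)] For all sufficiently large $i$, the group $\Gamma_i$ is abelian and $M_i$ is reversible.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{sufficient} gives $(3)\Rightarrow(4)\Rightarrow(1)$, and (1) implies that $Z=\Gamma_0$, hence (2). Assume (2), and let $\mu$ be Haar measure on $\Gamma_0$. Closed null sets are nowhere dense, so by Lemma~\ref{cover} some $E=E(\theta,a,b)$ has positive measure. Say that $\theta\colon\Gamma_i\to\Gamma_0$ is conjugation by $F$.

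Since $E$ is closed, it is the intersection of the decreasing sets $\Gamma_jE$. So $\mu(E)>\frac34\mu(\Gamma_jE)$ for some $j\geq i$. It follows that $E$ fills more than $3/4$ of some coset $\Gamma_jz_0$ with $z_0\in E$. If $g\in\Gamma_j$ and $gz_0\in E$, then
\[z_0^{-1}g^{-1}b=\theta(gz_0a)=\theta(g)\theta(z_0a)=\theta(g)z_0^{-1}b,\]
that is, $z_0\theta(g)z_0^{-1}=g^{-1}$. By Lemma~\ref{threequarters} this equation holds for all $g\in\Gamma_j$. So the homeomorphism $H=z_0F$ satisfies $HgH^{-1}=g^{-1}$ on $\Gamma_j$, and $M_j$ is reversible by Lemma~\ref{conjugation}.
\end{proof}

\section{Matchbox manifolds without smoothness}

In this section $(X,d)$ is a matchbox manifold: a continuum covered by open sets that are homeomorphic to boxes $\R^n\times T$. No condition is put on the transition maps. We first improve the charts one at a time, in the manner familiar from smoothing and triangulation theory.

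\begin{lemma}\label{atlas}
Every matchbox manifold has a flat atlas.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many compact sets $K_a$, each contained in the domain of a chart $\varphi_a\colon U_a\to\R^n\times T_a$. Suppose that an open neighborhood $W$ of $K=K_1\cup\dots\cup K_{a-1}$ has a flat atlas. Restrict this atlas to $W\cap U_a$ and apply Theorem~\ref{flatten} to $\varphi_a|_{W\cap U_a}$ and the compact set $K\cap K_a$. Extending $g_1$ by the identity, we get a chart $\varphi_a\circ g_1$ on $U_a$. It is flat, relative to the atlas of $W$, on an open set $N$ with $K\cap K_a\subset N\subset W\cap U_a$.

The disjoint compact sets $K\setminus N$ and $K_a\setminus N$ have disjoint open neighborhoods $W'\subset W$ and $U'\subset U_a$. Use the old atlas on $W'\cup N$ and the new chart on $U'\cup N$. These sets intersect in $N$, so we have a flat atlas on a neighborhood of $K\cup K_a$. The lemma follows by induction.
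\end{proof}

Fix a flat atlas, and in it finitely many charts $\varphi_a=(\xi_a,\tau_a)$ onto boxes $\R^n\times T_a$, such that the interiors of the compact sets $K_a=\{|\xi_a|\leq1\}$ cover $X$. By flatness and the Lebesgue covering lemma there is a $\delta>0$ with two properties:
\begin{itemize}
\item every closed ball $B(x,\delta)$ lies in some $K_a$;
\item if $x,y\in K_a\cap K_b$ and $d(x,y)\leq\delta$, then $\xi_a(x)=\xi_a(y)$ is equivalent to $\xi_b(x)=\xi_b(y)$, and $\tau_a(x)=\tau_a(y)$ is equivalent to $\tau_b(x)=\tau_b(y)$.
\end{itemize}
Call a pair $(x,y)$ with $d(x,y)\leq\delta$ \emph{vertical} if $\xi_a(x)=\xi_a(y)$, and \emph{horizontal} if $\tau_a(x)=\tau_a(y)$, for one and hence for every $K_a$ that contains both points. For $x,y\in K_a$ put
\[[x,y]=\varphi_a^{-1}(\xi_a(x),\tau_a(y))\in K_a .\]
The distance from $x$ to $[x,y]$ tends to zero uniformly with $d(x,y)$. For small $d(x,y)$, therefore, $[x,y]$ is the unique $z\in B(x,\delta/2)$ such that $(x,z)$ is vertical and $(z,y)$ is horizontal. So near the diagonal the bracket is independent of $a$, and it is continuous.

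For $\varepsilon\leq\delta$, let $\Sh(\varepsilon)$ be the set of homeomorphisms $v$ of $X$ such that $(x,v(x))$ is vertical and $d(x,v(x))\leq\varepsilon$ for all $x$. We call them \emph{shifts}. The set $\Sh(\varepsilon)$ is closed under inversion, and $\Sh(\varepsilon)\Sh(\varepsilon')\subset\Sh(\varepsilon+\varepsilon')$ if $\varepsilon+\varepsilon'\leq\delta$.

As in \cite{AHO,CH}, homogeneity enters through the theorem of Effros \cite{Eff}: for a homogeneous continuum and $\varepsilon>0$ there is an $\eta>0$ such that, whenever $d(x,y)<\eta$, some homeomorphism that is $\varepsilon$-close to the identity maps $x$ to $y$.

\begin{lemma}\label{shifts}
Suppose that $X$ is homogeneous.
\begin{itemize}
\item[(a)] For $0<\varepsilon\leq\delta$ there is an $\eta(\varepsilon)>0$ such that, for every vertical pair with $d(x,y)<\eta(\varepsilon)$, some $v\in\Sh(\varepsilon)$ maps $x$ to $y$.
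\item[(b)] Two elements of $\Sh(\delta/4)$ that agree at one point are equal.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $d(x,y)$ is small enough, then Effros' theorem gives a homeomorphism $h$ with $h(x)=y$, as close to the identity as we wish. Put
\[v(z)=[z,h(z)],\qquad w(z)=[z,h^{-1}(z)].\]
These maps are continuous, they move points vertically by at most $\varepsilon$, and $v(x)=y$. We show that they are mutually inverse. The point $z'=v(z)$ is joined to $h(z)$ by a straight segment in a chart, whose diameter is uniformly small. The image of this segment under $h^{-1}$ is a path from $h^{-1}(z')$ to $z$ inside $B(z,\delta)$. Since each $\tau_a$ is constant along paths, $(z,h^{-1}(z'))$ is horizontal. Also $(z',z)$ is vertical, so $w(z')=z$. Thus $wv=\id$, and by symmetry $vw=\id$.

(b) We first check that path-components are dense. Let $O=\varphi_a^{-1}(V\times S)$, where $V$ is an open ball with center $c$ and $S$ is clopen and non-empty. Let $O^*$ be the union of the path-components that meet $O$. Each of these meets the compact set $O_c=\varphi_a^{-1}(\{c\}\times S)$. A homeomorphism close to the identity maps $O_c$ into $O$, and so it maps $O^*$ into itself. By Effros' theorem $O^*$ contains a uniform neighborhood of itself. Hence it is clopen, and $O^*=X$.

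Now let $v\in\Sh(\delta/2)$ fix a point $x$, and let $B(x,\delta)\subset K_a$. Take a connected neighborhood $D\subset B(x,\delta/2)$ of $x$ in the slice $\{\tau_a=\tau_a(x)\}$. On $D$ we have $\xi_a\circ v=\xi_a$, while $\tau_a\circ v$ is constant by connectedness. So $v$ fixes $D$ pointwise. It follows that, along any path, the parameters of fixed points form an open and closed set. Therefore $v$ is the identity on a dense path-component, and $v=\id$. This implies (b).
\end{proof}

\begin{theorem}\label{homogeneous}
A homogeneous matchbox manifold is homeomorphic to a closed manifold or to a solenoid.
\end{theorem}

\begin{proof}
We build a compact group of shifts by Van Dantzig's argument for compact open subgroups. Fix $x_0\in X$ and let $B(x_0,\delta)\subset K_a$. Put $W=\varphi_a^{-1}(\{\xi_a(x_0)\}\times S)$, where $S$ is a clopen neighborhood of $\tau_a(x_0)$, so small that the diameter of $W$ is less than $\delta/8$ and $\eta(\delta/8)$. By Lemma~\ref{shifts}, for each $w\in W$ there is a unique $v_w\in\Sh(\delta/8)$ with $v_w(x_0)=w$.

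Since $S$ is clopen, there is a positive $\varepsilon\leq\delta/8$ such that $u(W)\subset W$ for all $u\in\Sh(\varepsilon)$. Lemma~\ref{shifts}(b) gives
\begin{equation}\label{product}
u\circ v_w=v_{u(w)}\qquad\text{for }u\in\Sh(\varepsilon),\ w\in W.
\end{equation}
By \eqref{product} and Lemma~\ref{shifts}(a), the map $w\mapsto v_w$ is continuous for the uniform topology. So $\{v_w:w\in W\}$ is a compact, totally disconnected set of homeomorphisms. It contains the identity, and by \eqref{product} it contains the group generated by $\Sh(\varepsilon)$. The closure $\Gamma$ of that group is therefore a metrizable profinite group, and
\[\Sh(\varepsilon)\subset\Gamma\subset\Sh(\delta/8).\]
It acts freely by Lemma~\ref{shifts}(b).

Every point of $X$ has an open neighborhood $N=\varphi_b^{-1}(V\times S')\subset K_b$ of diameter less than $\delta$ and $\eta(\varepsilon)$. By the two inclusions above, points of $N$ lie in the same $\Gamma$-orbit exactly when they have the same coordinate $\xi_b$. The orbit map is open, so the image of $N$ is an open subset of $X/\Gamma$ homeomorphic to $V$. Hence the continuum $X/\Gamma$ is a closed manifold.

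If $\Gamma$ is finite, then $X$ is a closed manifold too. Otherwise, choose a strictly decreasing sequence of open normal subgroups $\Gamma_i\subset\Gamma$ with trivial intersection. The finite group $\Gamma/\Gamma_i$ acts freely on $X/\Gamma_i$, so $X/\Gamma_i$ is a connected regular cover of $X/\Gamma$. The natural map $X\to\varprojlim X/\Gamma_i$ is a continuous bijection between compacta.
\end{proof}

Closed manifolds are bihomogeneous. So Theorems~\ref{main} and~\ref{homogeneous} give the following.

\begin{corollary}\label{all}
A matchbox manifold is bihomogeneous if and only if it is homeomorphic to a closed manifold, or to a solenoid with an abelian structure group and a reversible base $M_0$.
\end{corollary}

\section{Two applications}

Minc \cite{Minc} discovered that an infinite cyclic cover that cannot be turned around obstructs bihomogeneity; see \cite{KK2} for a version with manifolds. Theorem~\ref{main} shows that solenoids exhibit this already in dimension three. So the algebraic condition of \cite{CF} is sufficient in dimensions one and two only. Let $\Z_p$ denote the group of $p$-adic integers.

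\begin{theorem}
For every $n\geq3$ and every prime $p$ there is an $n$-dimensional solenoid with structure group $\Z_p$ that is not bihomogeneous.
\end{theorem}

\begin{proof}
We use the matrix $A=\left(\begin{smallmatrix}4&9\\7&16\end{smallmatrix}\right)$, which Baake and Roberts \cite{BR} gave as an example that is not conjugate to its inverse. Let $A'=A\oplus I_{n-3}$ act on the $(n-1)$-torus, and let $M_i$ be the mapping torus of $(A')^k$, where $k=p^i$. The $M_i$ form a tower of cyclic covers of $M_0$, and the kernel of $\chi$ is $\Z^{n-1}$. On this kernel a reversal of $M_i$ would induce an automorphism that conjugates $(A')^k$ to $(A')^{-k}$. Such an automorphism switches the two eigenlines of $A$, so it restricts to some $R\in GL_2(\Z)$.

Both $R$ and $RA$ switch these lines, so both have trace zero. Thus $R=\left(\begin{smallmatrix}x&y\\z&-x\end{smallmatrix}\right)$ with $12x=7y+9z$. It follows that $y=3u$ for an integer $u$, and $3z=4x-7u$. Hence $3$ divides $x+2u$, and
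\[\pm1=x^2+yz=(x+2u)^2-11u^2 .\]
So $(x+2u)+u\sqrt{11}$ is a unit of $\Z[\sqrt{11}]$. The units are $\pm(10+3\sqrt{11})^l$, and they are congruent to $\pm1$ modulo $3$. This is a contradiction. No $M_i$ is reversible, and Theorem~\ref{main} applies.
\end{proof}

In this example the obstruction lies in the fundamental group. In the next one it is invisible to homotopy theory, and it is essential that Theorem~\ref{main} provides a homeomorphism.

\begin{theorem}\label{homotopy}
There are solenoids $M_\infty$ and $N_\infty$ with structure group $\Z_p$, and homotopy equivalences $N_i\to M_i$ for $0\leq i\leq\infty$ that commute with all projections, such that $M_\infty$ is bihomogeneous and $N_\infty$ is not.
\end{theorem}

\begin{proof}
Oriented vector bundles of rank $6$ over $S^4$ are classified by $\pi_3(SO(6))\cong\Z$, and the Pontryagin class $p_1$ is injective on this group. The space of degree one self-maps of $S^5$ has finite third homotopy group, namely $\pi_8(S^5)$. So there is such a bundle $\zeta$ with $p_1(\zeta)\neq0$ whose sphere bundle is fiber homotopy trivial.

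Let $L$ be the lens space $L(3,1)$ and let $B_0=S^1\times L$. Let $B_i\cong S^1\times L$ be the cover that unwinds the circle $p^i$ times, and put $B_\infty=\varprojlim B_i$. Choose a map $B_0\to S^4$ of degree one. For $0\leq i\leq\infty$, let $M_i=B_i\times S^5$ and let $N_i$ be the sphere bundle of the pull-back of $\zeta$ to $B_i$. A fiber homotopy trivialization over $S^4$ pulls back to the required homotopy equivalences. A reflection of the circle gives a reversal of $M_0$, so $M_\infty$ is bihomogeneous.

Suppose that $f$ is a reversal of $N_i$, with $i$ finite. The projection $N_i\to B_i$ induces isomorphisms on $\pi_1$ and on cohomology in degrees up to $4$. Let $u$ and $w$ be the pull-backs to $N_i$ of generators of $H^1(S^1;\Z)$ and $H^3(L;\Z)$. Modulo torsion, the groups $H^1(N_i)$, $H^3(N_i)$ and $H^4(N_i)$ are infinite cyclic with generators $u$, $w$ and $uw$. Since $f$ is a reversal, $f^*u=-u$. Moreover $f^*w=dw$ modulo torsion, where $d=\pm1$.

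We claim that $d=1$. The sphere bundle has a section $s\colon L\to N_i$ over a slice $\{*\}\times L$, because $\dim L<5$. If $r\colon N_i\to L$ is the projection, then $rfs\colon L\to L$ has degree $d$. It induces an automorphism of $\pi_1(L)$, since $f_*$ preserves the torsion subgroup of $\pi_1(N_i)=\Z\times\Z/3$. So it sends a generator $x\in H^1(L;\Z/3)$ to $\pm x$, and it fixes the generator $x\cup\beta x$ of $H^3(L;\Z/3)$, where $\beta$ is the Bockstein homomorphism. Hence $d\equiv1\pmod3$, which proves the claim.

Therefore $f^*=-1$ on $H^4(N_i;\mathbb Q)$. Since $B_i$ is parallelizable, the tangent bundle of $N_i$ is stably the pull-back of $\zeta$. The map $B_i\to S^4$ has non-zero degree, so $p_1(N_i)\neq0$ in $H^4(N_i;\mathbb Q)$. This contradicts Novikov's theorem \cite{Nov} that homeomorphisms of closed smooth manifolds preserve rational Pontryagin classes. By Theorem~\ref{main}, $N_\infty$ is not bihomogeneous.
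\end{proof}

\section{Final remarks}

Theorem~\ref{flatten} also applies to inverse limits of coverings that are not regular. For a flat homeomorphism $F\colon M_\infty\to N_\infty$ of such spaces, the composition of $F$ with the projection to $N_j$ is locally the composition of some $q_i$ with an open embedding. By compactness it factors through a covering map $M_i\to N_j$ for large $i$. Hence every homeomorphism between such spaces is isotopic to one that is induced by covering maps of the factor spaces.

\medbreak
Clark and Fokkink asked for a homogeneous, non-bihomogeneous continuum whose first \v Cech cohomology vanishes. Their own theorem yields one. Take a closed $4$-manifold $M_0$ with fundamental group $SL_3(\Z)$, and let the normal subgroups $\pi_1(M_i)$ be cofinal among the subgroups of finite index. The group is residually finite and not virtually abelian, so $M_\infty$ is not bihomogeneous. By Kazhdan's property (T), each $\pi_1(M_i)$ has finite abelianization. So every homomorphism from $\pi_1(M_i)$ to an abelian group $G$ vanishes on some $\pi_1(M_j)$, and $\check H^1(M_\infty;G)=0$. Their other question, whether there is an example that is both locally connected and simply connected, is not answered by our methods.

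\end{document}
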